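\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\HD}{\dim_{\mathrm H}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title[The Hausdorff dimension of Newhouse parameters]{A short proof of the lower bound on the Hausdorff dimension of Newhouse parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and De Simoi proved that, in a generic and sufficiently smooth unfolding of a dissipative homoclinic tangency of a surface diffeomorphism, the parameters with infinitely many sinks form a set of Hausdorff dimension at least $1/2$. We give a short proof, which applies to every nondegenerate unfolding of class $C^3$.
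\end{abstract}
\maketitle

\section*{Introduction}

Palis conjectured~\cite{Pa00} that, in a generic family of diffeomorphisms, almost every map has only finitely many attractors. For surfaces, a basic difficulty is the phenomenon found by Newhouse~\cite{Ne74,Ne79}: near a dissipative homoclinic tangency there are open sets in which the generic diffeomorphism has infinitely many sinks. By Robinson~\cite{Ro83}, the same occurs in parameter intervals of any nondegenerate one-parameter unfolding.

The size of the corresponding set $\cN$ of parameters was first studied for \emph{simple} sinks, which pass only once near the tangency. In a model with a linear horseshoe, Tedeschini-Lalli and Yorke~\cite{TY86} showed that the parameters with infinitely many simple sinks have measure zero, and Wang~\cite{Wa90} showed that they have positive Hausdorff dimension. Gorodetski and Kaloshin~\cite{GK07} proved a prevalent finiteness result for much larger classes of sinks.

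Berger and De Simoi~\cite{BD} obtained the bound $\HD\cN\ge 1/2$ for generic families of class $C^r$ with $r$ large (for instance $r\geq 24$). To our knowledge theirs is the only proof in the literature. It passes to H\'enon-like maps by a sharpened Palis--Takens renormalization, which needs smooth linearization and hence genericity. It then reproves Newhouse's theorem, in order to bound the expansion of the wild set from below independently of the Jacobian. The lengths of the parameter intervals with a sink come from Berger's normal forms along hyperbolic sets~\cite{Be14}. Finally, Markov partitions and distortion estimates are used to build an explicit Cantor subset of $\cN$.

In this paper we keep the outline of~\cite{BD}: first make the dissipation strong, then close orbits of tangency into sinks, using the dissipation to make the backward part of the orbit negligible. The technical steps listed above are avoided, thanks to three observations.
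\begin{itemize}
\item A single renormalization statement (Theorem~\ref{t:ren}) gives both the strong dissipation and the intervals of sinks. It follows from the contraction principle and Taylor's formula, with no linearization and no distortion estimate.
\item If the renormalized parameter is chosen so that there is a trapping region, then the wild set given by the \emph{classical} Newhouse theorem is automatically strongly dissipative. No uniform lower bound on its expansion is needed.
\item The dimension bound follows from estimates at one parameter at a time, with no uniformity of the constants (Lemma~\ref{l:mass}).
\end{itemize}
We quote only Newhouse's qualitative theorem and textbook facts. As a by-product, the result holds for all nondegenerate $C^3$ unfoldings, as was suggested in~\cite[Remark 1.3]{BD}.

The tools themselves have a history. The cross coordinates that we use are due to Shilnikov~\cite{Sh67} and were developed by Palis and Yoccoz~\cite{PY01}. Renormalization to the quadratic family is classical~\cite[Section 3.4]{PT93}, and versions without linearization, with finer conclusions than ours, appear in~\cite{GST08,Be18,BB23}. Lemma~\ref{l:mass} is a form of the mass transference principle of Beresnevich and Velani~\cite{BV06}. We prove it by testing coverings, in the spirit of Eriksson-Bique~\cite{EB22}.

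Section~\ref{s:statement} states the results. Section~\ref{s:proof} deduces the Main Theorem from Theorem~\ref{t:ren}, which is proved in Appendix~\ref{s:app}.

\section{Statement of the Main Theorem}\label{s:statement}

\subsection{Main definitions}
Let $M$ be a smooth surface. A family $(f_a)_a$ of diffeomorphisms of $M$, indexed by an open interval, is \emph{of class $C^r$} if $(a,z)\mapsto f_a(z)$ is $C^r$. A point of period $p$ of a diffeomorphism $f$ is a \emph{sink} if $Df^p$ has spectral radius less than $1$ there. It is \emph{dissipative} if $|\det Df^p|<1$ there. We put
\[
\cN:=\{a:\ f_a\text{ has infinitely many sinks}\}.
\]

A \emph{basic set} is a compact, invariant, locally maximal hyperbolic set $K$ with a dense forward orbit, whose bundles $E^s$ and $E^u$ are one-dimensional. The orbit of a periodic saddle is an example. In a $C^r$ family each $q\in K$ has a hyperbolic continuation $q(a)$, whose local stable and unstable manifolds form $C^r$ families of curves.

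\begin{defi}\label{d:unfold}
Let $K$ be a basic set of $f_{a_*}$, let $q^\pm\in K$, and let $z\in W^u(q^-)\cap W^s(q^+)$. Take small arcs of these two manifolds through $z$. Let $\gamma(\cdot,a)$ be a regular parametrization of the continuation of the unstable arc, with $\gamma(t_*,a_*)=z$, and let $S(\cdot,a)=0$ be a regular equation of the continuation of the stable arc, with $\gamma$ and $S$ of class $C^2$. We call $\Phi(t,a):=S(\gamma(t,a),a)$ a \emph{splitting function}. The family \emph{nondegenerately unfolds a homoclinic tangency of $K$ at $a_*$} if, for some such $q^\pm$ and $z$,
\begin{equation}\label{e:nondeg}
\Phi=\partial_t\Phi=0,\qquad \partial_t^2\Phi\neq0,\qquad \partial_a\Phi\neq0\qquad\text{at }(t_*,a_*).
\end{equation}
\end{defi}

These conditions do not depend on $\gamma$ and $S$, and they pass from $z$ to its iterates. The normal form used as a definition in~\cite{BD} satisfies them.

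\begin{defi}\label{d:diss}
Let $0<\tau\le1$. A basic set $K$ of $f$ is \emph{$\tau$-dissipative} if
\[
\max_K\|Df^j|E^u\|\cdot\max_K\|Df^j|E^s\|^{\tau}\longrightarrow0\qquad\text{as }j\to\infty.
\]
\end{defi}

This does not depend on the metric. The orbit of a dissipative saddle is $1$-dissipative.

\subsection{Main results}

\begin{mthm}
Let $(f_a)_a$ be a $C^3$ family of surface diffeomorphisms which nondegenerately unfolds, at $a_*$, a homoclinic tangency of a dissipative periodic saddle. Then $\HD(\cN\cap V)\ge1/2$ for every neighborhood $V$ of $a_*$.
\end{mthm}

\begin{rema}
This contains the Main Theorem of~\cite{BD}, which assumes in addition that the family is generic and of class $C^r$ with $r$ large.
\end{rema}

We will apply the following proposition to iterates of the family, with $\tau$ arbitrarily small.

\begin{prop}\label{p:dim}
Let $(f_a)_a$ be a $C^3$ family, let $I$ be a nonempty open interval, and let $0<\tau\le1$. Suppose that at every $a\in I$ the family nondegenerately unfolds a homoclinic tangency of some $\tau$-dissipative basic set. Then $\HD(\cN\cap I)\ge 1/(2+4\tau)$.
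\end{prop}

Both the proposition and the reduction to it rest on the next result. We write
\[
Q_c(X):=X^2+c,\qquad H_c(X,Y):=(Q_c(X),X).
\]

\begin{theo}[Renormalization]\label{t:ren}
Let $(f_a)_a$ be a $C^3$ family which nondegenerately unfolds, at $a_*$, a homoclinic tangency of a $\tau$-dissipative basic set $K$. Then there are integers $p_n\geq 1$, parameters $a_n$, nonzero numbers $\ell_n\to0$, and embeddings $(X,Y)\mapsto\Psi_{n,c}(X,Y)\in M$ of class $C^3$ in $(X,Y,c)$, with the following properties.
\begin{enumerate}
\item[(i)] $|a_n-a_*|=O\big(|\ell_n|^{1/(2+4\tau)}\big)$.
\item[(ii)] $\Psi_{n,c}(X,Y)$ converges to a point $z^+\in W^s(K)$.
\item[(iii)] $\Psi_{n,c}^{-1}\circ f^{p_n}_{a_n+\ell_nc}\circ\Psi_{n,c}(X,Y)$ converges to $H_c(X,Y)$, together with its derivatives of order at most $2$ in $(X,Y,c)$.
\end{enumerate}
In \textup{(ii)} and \textup{(iii)}, the maps are defined on any given compact subset of $\R^3$ for large $n$, and the convergence is uniform on it.
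\end{theo}

\section{Proof of the Main Theorem}\label{s:proof}

For $c<1/4$ put $\alpha=\alpha(c):=(1-\sqrt{1-4c})/2$. The point $(\alpha,\alpha)$ is fixed by $H_c$, with eigenvalues $2\alpha$ and $0$.

\subsection{Strongly dissipative wild sets}
We use Newhouse's theorem \cite[Theorem 3]{Ne79} (see also~\cite{Ro83}), in the formulation recorded in~\cite[Theorem 2.16]{BB23}.

\begin{theo}[Newhouse]\label{t:newhouse}
Let $(f_a)_a$ be a $C^3$ family which nondegenerately unfolds, at $a_*$, a homoclinic tangency of a dissipative saddle fixed point $P$. Then every neighborhood of $a_*$ contains a nonempty open interval $I$ with the following property. For every $a\in I$, the map $f_a$ has a basic set $K_a$ containing $P(a)$, and the family nondegenerately unfolds a homoclinic tangency of $K_a$ at $a$.
\end{theo}

This gives no information on the rates of expansion and contraction on $K_a$. We obtain what we need by placing $P$ in a trapping region. Let $\Delta:=(-1.7,1.7)\times(-2,2)$.

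\begin{lemm}\label{l:trap}
Let $0<\tau\le 1$. Let $F_c\colon\overline\Delta\to\R^2$, $c\in[-1.55,-1.5]$, be a $C^3$ family of embeddings which is sufficiently $C^2$-close to $(H_c)_c$. Then
\begin{equation}\label{e:trap}
F_c(\overline\Delta)\subset\Delta,\qquad \|DF_c\|\le4,\qquad |\det DF_c|\le 8^{-1/\tau},
\end{equation}
and at some $c\in(-1.55,-1.5)$ the family nondegenerately unfolds a homoclinic tangency of a saddle fixed point in $\Delta$.
\end{lemm}

\begin{proof}
We have $H_c(\overline\Delta)\subset\Delta$, $\|DH_c\|<4$ on $\overline\Delta$, and $\det DH_c=0$. This gives~\eqref{e:trap}.

On $[-1.55,-1.5]$ the function $\psi(c):=c^2+c+\alpha(c)$ changes sign and has negative derivative. Let $c_*$ be its zero, so that $Q_{c_*}^2(0)=-\alpha$. Since $2\alpha<-1$, the point $(\alpha,\alpha)$ is a saddle of $H_c$. Its local stable manifold is $\{X=\alpha\}$, and its local unstable manifold is parametrized by $t\mapsto(Q_c(t),t)$ for $t$ near $\alpha$.

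The inverse branch $t\mapsto-\sqrt{t-c_*}$ is a contraction of $[-5/4,0]$ into $(-5/4,-1/2)$ which fixes $\alpha$. So there are $t_*$ as close to $\alpha$ as we wish and $i\geq1$ such that $Q^i_{c_*}(t_*)=0$ and $(Q_{c_*}^i)'(t_*)\ne0$. Then $H_{c_*}^{i+3}$ sends $(Q_{c_*}(t_*),t_*)$ to $(\alpha,\alpha)$. In the local coordinate $u=Q_c^i(t)$, the splitting function between the $(i+3)$rd image of the local unstable manifold and the local stable manifold is
\[
Q_c^4(u)-\alpha=\big(Q_c^3(u)+\alpha\big)\big(Q_c^2(u)-\alpha\big)\big(u^4+2cu^2+\psi(c)\big).
\]
At $(u,c)=(0,c_*)$ the first two factors equal $2\alpha$ and $-2\alpha$, and the third satisfies~\eqref{e:nondeg}. Hence so does the product.

Local invariant manifolds of a hyperbolic fixed point depend continuously on the family in the $C^2$ topology, whether or not the maps are invertible (see~\cite[Appendix 1]{PT93}). So $(F_c)_c$ has a splitting function $\Phi$ which is $C^2$-close to the one above. Conditions~\eqref{e:nondeg} say that $(\Phi,\partial_t\Phi)$ has a nondegenerate zero, and such a zero persists.
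\end{proof}

\begin{prop}\label{p:wild}
In the setting of the Main Theorem, for every $0<\tau\le1$ there are $p\ge1$ and an interval $I\subset V$ such that $(f_a^p)_a$ satisfies the hypothesis of Proposition~\ref{p:dim} on $I$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{t:ren} to the orbit of the saddle, which is $1$-dissipative. Fix $n$ so large that Lemma~\ref{l:trap} applies to the family $F_c$ in (iii), and that $a=a_n+\ell_nc$ lies in the interior of $V$ for $|c|\le2$. Put $p=p_n$. By the lemma, $(f_a^p)_a$ nondegenerately unfolds a homoclinic tangency of a dissipative saddle fixed point. Theorem~\ref{t:newhouse} gives an interval $I\subset V$, corresponding to values $c\in(-1.55,-1.5)$, and basic sets $K_a$ of $f_a^p$ which meet the open set $\Psi_{n,c}(\Delta)$.

This open set is forward invariant and $K_a$ has a dense forward orbit. Hence $K_a\subset\Psi_{n,c}(\overline\Delta)$, and we may compute in the chart $\Psi_{n,c}$. By~\eqref{e:trap}, $\|DF_c^j|E^u\|\le4^j$. The angle between $E^s$ and $E^u$ is bounded below and $E^u$ is expanded, so
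\[
\|DF_c^j|E^s\|\le C|\det DF_c^j|\le C\,8^{-j/\tau},
\]
with $C$ independent of $j$ and of the point of $K_a$. The product in Definition~\ref{d:diss} is therefore $O(2^{-j})$.
\end{proof}

\subsection{Parameters with a sink of large period}
Let $U_k$ be the set of parameters $a$ for which $f_a$ has a sink of least period at least $k$. Then $\bigcap_{k\geq1}U_k\subset\cN$.

\begin{lemm}\label{l:window}
In the setting of Theorem~\ref{t:ren}, let $J_n:=\{a_n+\ell_nc:|c|\le1/8\}$. For every $k$, we have $J_n\subset U_k$ for all large $n$.
\end{lemm}

\begin{proof}
For $|c|\le1/8$ the point $(\alpha,\alpha)$ is a sink of $H_c$. By (iii) and (ii), for large $n$ and every $a\in J_n$ the map $f_a$ has a sink, which tends to $z^+$ as $n\to\infty$, uniformly in $a$. If the lemma failed, a sequence of these sinks would have a fixed least period $j$. Then $z^+$ would be a fixed point of $f_{a_*}^j$ with no eigenvalue of modulus greater than $1$. But a periodic point in $W^s(K)$ belongs to $K$, so it is a saddle.
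\end{proof}

\subsection{From intervals of sinks to Hausdorff dimension}

\begin{lemm}\label{l:mass}
Let $0<s\le1$, let $I$ be a nonempty open interval, and let $(U_k)_{k\geq 1}$ be any sequence of subsets of $\R$. Suppose that for every $a\in I$ and every $k$ there are a constant $C$ and arbitrarily short compact intervals $J$ of positive length such that
\[
J\subset U_k\cap\big[a-C|J|^s,\ a+C|J|^s\big].
\]
Then $E:=I\cap\bigcap_kU_k$ has positive $s$-dimensional Hausdorff measure.
\end{lemm}

\begin{proof}
Fix a compact interval $J_0\subset I$ of positive length. If the conclusion fails, we can cover $E$ by compact intervals $T_j$ of positive length with $\sum_j|T_j|^s<|J_0|^s$. For an interval $J$ put
\[
w(J):=\sum_{j\,:\,T_j\cap J\ne\emptyset}|T_j|^s .
\]
We will find compact intervals $J_k\subset J_{k-1}\cap U_k$ with $|J_k|\to0$ and $w(J_k)<|J_k|^s$. Their common point lies in $E$, hence in some $T_j$. Then $|T_j|^s\le w(J_k)\to0$, a contradiction.

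Let $\nu$ be the sum over $j$ of the masses $|T_j|^s$ placed at each of the two endpoints of $T_j$. This measure is finite and purely atomic. By Lebesgue's differentiation theorem,
\begin{equation}\label{e:leb}
\nu([a-r,a+r])=o(r)\quad\text{as }r\to0,\quad\text{for almost every }a.
\end{equation}
Suppose that $w(J_{k-1})<|J_{k-1}|^s$, which is true for $k=1$. Since $s\le1$, the intervals $T_j$ that meet $J_{k-1}$ have total length at most $w(J_{k-1})^{1/s}<|J_{k-1}|$. So some interior point $a$ of $J_{k-1}$ satisfies~\eqref{e:leb} and lies in no $T_j$. Take $C$ and $J$ as in the hypothesis, and put $r=C|J|^s$. If $T_j$ meets $J$, then it has an endpoint in $[a-r,a+r]$, because it does not contain $a$. Hence $w(J)\le\nu([a-r,a+r])=o(|J|^s)$, and any sufficiently short such $J$ can serve as $J_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:dim}]
Let $s=1/(2+4\tau)$, and apply Theorem~\ref{t:ren} at a parameter $a\in I$. The intervals $J_n$ of Lemma~\ref{l:window} have length $|\ell_n|/4\to0$. By (i), all their points lie within $O(|J_n|^s)$ of $a$. So Lemma~\ref{l:mass} applies, and $\HD(\cN\cap I)\geq s$.
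\end{proof}

\begin{proof}[Proof of the Main Theorem]
The maps $f_a$ and $f_a^p$ have the same sinks. Propositions~\ref{p:wild} and~\ref{p:dim} thus give $\HD(\cN\cap V)\ge1/(2+4\tau)$ for every $0<\tau\le1$. Let $\tau\to0$.
\end{proof}

\section{Conclusions}

The exponent $1/2$ comes from the quadratic fold. An orbit of tangency that is closed with precision $\delta$ becomes a sink on a parameter interval of length roughly $\delta^2$, at distance $O(\delta)$ from the tangency parameter. As in~\cite{BD}, each of our sinks passes only once near a tangency of the wild set. We do not know whether sinks that return several times lead to a larger dimension.

Lemma~\ref{l:mass} applies to any sequence of sets $U_k$. So if countably many families satisfy the hypothesis of Proposition~\ref{p:dim} with the same $I$ and $\tau$, then the parameters at which all of them have infinitely many sinks still form a set of dimension at least $1/(2+4\tau)$.

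\appendix
\section{A direct proof of Theorem~\ref{t:ren}}\label{s:app}

We assume that $a_*=0$ and write $f=f_0$. All spaces $\R^d$ carry the maximum norm, and $C$ denotes constants independent of $n$.

\subsection{Orbits along a chain}
Fix $j$ so large that $\|Df^j|E^u\|>1$ on $K$ and the product in Definition~\ref{d:diss} is less than $1$. On the line bundles $E^u$ and $E^s$ we use the norm $|v|:=\prod_{i=0}^{j-1}\|Df^iv\|^{1/j}$. At $q\in K$, the map $Df$ multiplies this norm by
\[
\sigma(q):=\|D_qf^j|E^u\|^{1/j}\qquad\text{and}\qquad\lambda(q):=\|D_qf^j|E^s\|^{1/j}
\]
respectively. Choose $\eta>0$ so small that, with $L:=\max\sigma+\eta$ and $b:=\max\lambda+\eta$,
\begin{equation}\label{e:eta}
\sigma\ge1+3\eta,\qquad b+\eta<1,\qquad \sigma+\eta\le(\sigma-\eta)^{1+\tau},\qquad Lb^\tau<1.
\end{equation}

For $q\in K$ pick unit vectors $e^u_q\in E^u_q$ and $e^s_q\in E_q^s$. Put $\chi_q(x,y):=\exp_q(xe_q^u+ye_q^s)$ and $R:=[-\rho,\rho]^2$. A \emph{chain} is a sequence $(q_i)$ in $K$ with $d(f(q_i),q_{i+1})\le\omega$. We take first $\rho$ and then $\omega$ small. By compactness and by continuity of the splitting, for every chain and every $|a|\le\omega$ we then have on $R$
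\[
\chi_{q_{i+1}}^{-1}\circ f_a\circ\chi_{q_i}(x,y)=(\sigma_ix,\lambda_iy)+\phi_i(x,y,a),
\]
where $|\sigma_i|=\sigma(q_i)$, $|\lambda_i|=\lambda(q_i)$, the maps $\phi_i=(\phi_i^1,\phi_i^2)$ are uniformly bounded in $C^3$, and
\[
|\phi_i|\le2\eta\rho,\qquad\|D_{x,y}\phi_i\|\le\eta.
\]
An \emph{orbit along the chain} is a sequence $(x_i,y_i)$ in $R$ such that $\chi_{q_i}(x_i,y_i)$ is an orbit of $f_a$.

\begin{lemm}\label{l:cross}
Let $q_0,\dots,q_N$ be a chain. For $(x,y)\in R$ and $|a|\le\omega$, there is a unique orbit along the chain with $x_N=x$ and $y_0=y$. The functions
\[
A(x,y,a):=x_0,\qquad B(x,y,a):=y_N
\]
are bounded in $C^3$, independently of $N$ and of the chain. Moreover, let $(u_i,v_i)$ be the difference of two orbits along the chain for the same $a$, or the orbit of a tangent vector along one of them. Then:
\begin{enumerate}
\item[(a)] if $v_0=0$, then $|u_0|\prod_{i<N}(\sigma(q_i)-\eta)\le|u_N|\le|u_0|\prod_{i<N}(\sigma(q_i)+\eta)$;
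\item[(b)] if $u_N=0$, then $|v_N|\le b^N|v_0|$.
\end{enumerate}
\end{lemm}

\begin{proof}
The orbit equations are
\[
x_i=\sigma_i^{-1}\big(x_{i+1}-\phi_i^1(x_i,y_i,a)\big),\qquad y_{i+1}=\lambda_iy_i+\phi_i^2(x_i,y_i,a)\qquad(0\le i<N).
\]
The unknowns $(x_0,\dots,x_{N-1},y_1,\dots,y_N)$ range over a cube. By~\eqref{e:eta}, the right-hand sides map this cube into its interior and contract it by the factor $\max\{b,(1+\eta)/(1+3\eta)\}<1$. Each of them involves at most four variables, so this map is bounded in $C^3$ independently of $N$. The contraction principle and the implicit function theorem give the first two assertions.

The vector $(u_{i+1},v_{i+1})$ differs from $(\sigma_iu_i,\lambda_iv_i)$ by at most $\eta\max(|u_i|,|v_i|)$. So if $|u_i|>|v_i|$, then $|u_{i+1}/u_i|$ lies within $\eta$ of $\sigma(q_i)$, and $|u_{i+1}|>|v_{i+1}|$. This proves (a). It also shows that if $u_N=0$, then $|u_i|\le|v_i|$ for all $i$. In that case $|v_{i+1}|\le b|v_i|$, which proves (b).
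\end{proof}

Applying (a) and (b) to the derivatives of the orbit with respect to $x$ and $y$, we get
\begin{equation}\label{e:der}
|\partial_xA|\ge\prod_{i<N}(\sigma(q_i)+\eta)^{-1}\ge L^{-N},\qquad|\partial_yB|\le b^N.
\end{equation}

The same contraction works for half-infinite chains, and this is the usual proof of the stable manifold theorem. For $q^+\in K$ and small $a$, the initial points of the orbits along $(f^i(q^+))_{i\ge0}$ form a graph $x=A_\infty(y,a)$, which is a local stable manifold of $q^+(a)$. For $q^-\in K$, the final points of the orbits along $(f^i(q^-))_{i\le0}$ form a graph $y=B_\infty(x,a)$, which is a local unstable manifold of $q^-(a)$.

\subsection{Closing the orbit of tangency}
Let $q^\pm$ be as in Definition~\ref{d:unfold}. After replacing $q^+$ by a forward iterate and $q^-$ by a backward iterate, the orbit of tangency contains points
\[
z^-=\chi_{q^-}\big(x_*,B_\infty(x_*,0)\big),\qquad z^+=f^k(z^-)=\chi_{q^+}\big(A_\infty(y_*,0),y_*\big),
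\]
with $k\ge1$ and $|x_*|,|y_*|<\rho$. Put $G_a:=\chi_{q^+}^{-1}\circ f_a^k\circ\chi_{q^-}$. For $(x,a)$ near $(x_*,0)$ define
\[
(g,h)(x,a):=G_a\big(x,B_\infty(x,a)\big),\qquad\Phi(x,a):=g(x,a)-A_\infty\big(h(x,a),a\big).
\]
Then $\Phi$ is a splitting function. At $(x_*,0)$ we therefore have $\Phi=\partial_x\Phi=0$ and
\[
\xi:=\tfrac12\partial_x^2\Phi\ne0,\qquad\theta:=\partial_a\Phi\ne0,\qquad\zeta:=\partial_xh\ne0.
\]
The last inequality holds because $x\mapsto(g,h)$ is a regular curve, tangent to a graph over the $y$-axis.

For large $n$ put
\[
\delta_n:=\prod_{0\le i<n}\big(\sigma(f^i(q^+))-\eta\big)^{-1},
\]
so that $\delta_n\to0$, and let $m=m(n)$ be the least integer with $b^m\le\delta_n$. Since $K$ is compact and has a dense forward orbit, any two of its points are joined by a chain of at most $N_0$ steps, for some constant $N_0$. Joining $f^n(q^+)$ to $f^{-m}(q^-)$ in this way, we obtain a chain
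\[
q^+,\ f(q^+),\ \dots,\ f^n(q^+),\ \dots,\ f^{-m}(q^-),\ \dots,\ f^{-1}(q^-),\ q^-
\]
with $N=N(n)\in[n+m,n+m+N_0]$ steps. Let $A_n$ and $B_n$ be its functions from Lemma~\ref{l:cross}.

Consider the orbit along this chain determined by $(x,y,a)$. Compare its first $n$ steps with the forward orbit of $(A_\infty(y,a),y)$, using (a). Compare its last $m$ steps with the backward orbit of $(x,B_\infty(x,a))$, using (b). This gives
\begin{equation}\label{e:close}
|A_n-A_\infty|\le2\rho\,\delta_n,\qquad|B_n-B_\infty|\le2\rho\,b^m\le2\rho\,\delta_n.
\end{equation}
As $A_n$ and $B_n$ are bounded in $C^3$, they converge to $A_\infty$ and $B_\infty$ in $C^2$. Next, \eqref{e:eta} gives $L^m\le b^{-\tau m}\le C\delta_n^{-\tau}$ and $Lb<1$. So \eqref{e:der} yields
\begin{equation}\label{e:size}
|\partial_xA_n|\ge\delta_n^{1+\tau}L^{-N_0-m}\ge C^{-1}\delta_n^{1+2\tau},\qquad\frac{|\partial_yB_n|}{|\partial_xA_n|}\le(Lb)^N\to0.
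\end{equation}

Since $\partial_xA_n\ne0$, the map $P_{n,a}(x,y):=\chi_{q^+}(A_n(x,y,a),y)$ is an embedding of $R$. By construction, $f_a^N\circ P_{n,a}(x,y)=\chi_{q^-}(x,B_n(x,y,a))$. Put $p_n:=N+k$. On a fixed neighborhood of $(\bar x,x,y,a)=(x_*,x_*,y_*,0)$ define, for large $n$,
\begin{align*}
(g_n,h_n)(x,y,a)&:=G_a\big(x,B_n(x,y,a)\big),\\
\Phi_n(\bar x,x,y,a)&:=g_n(x,y,a)-A_n\big(\bar x,h_n(x,y,a),a\big).
\end{align*}
Then $f_a^{p_n}\circ P_{n,a}(x,y)=P_{n,a}(\bar x,\bar y)$ if and only if
\begin{equation}\label{e:return}
\Phi_n(\bar x,x,y,a)=0\qquad\text{and}\qquad\bar y=h_n(x,y,a).
\end{equation}

The differences $\Phi_n-\Phi$ and $h_n-h$ tend to $0$ in $C^2$. They are $O(\delta_n)$ in $C^0$ by~\eqref{e:close}, hence $O(\sqrt{\delta_n})$ in $C^1$ by the interpolation inequality $\|\cdot\|_{C^1}^2\le C\|\cdot\|_{C^0}\|\cdot\|_{C^2}$. Consider the following system in $(x,y,a)$, where $\partial_x$ acts on the second argument of $\Phi_n$ only:
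\begin{equation}\label{e:center}
\Phi_n(x,x,y,a)=0,\qquad(\partial_x\Phi_n)(x,x,y,a)=0,\qquad h_n(x,y,a)-y=0.
\end{equation}
It converges in $C^1$ to the system $\Phi=\partial_x\Phi=h-y=0$, with error $O(\sqrt{\delta_n})$ in $C^0$. The limit system has the solution $(x_*,y_*,0)$, with Jacobian determinant $\pm2\xi\theta\neq0$. So \eqref{e:center} has a solution
\[
(x_n,y_n,a_n)=(x_*,y_*,0)+O(\sqrt{\delta_n}).
\]
Taylor's formula gives $\Phi(x_n,a_n)=\theta a_n+O(\delta_n)$, while the first equation of~\eqref{e:center} gives $\Phi(x_n,a_n)=O(\delta_n)$. Hence
\begin{equation}\label{e:an}
a_n=O(\delta_n).
\end{equation}

\subsection{Rescaling}
Put $\eps_n:=\partial_xA_n(x_n,y_n,a_n)$ and $\ell_n:=\eps_n^2/(\xi\theta)$. These numbers are nonzero, and they tend to $0$ because $A_\infty$ does not depend on $x$. By~\eqref{e:an} and~\eqref{e:size}, $|a_n|\le C|\eps_n|^{1/(1+2\tau)}$, which is (i). Substitute
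\[
x=x_n+\frac{\eps_n}{\xi}X,\qquad y=y_n+\frac{\zeta\eps_n}{\xi}Y,\qquad a=a_n+\ell_nc,
\]
and likewise for $\bar x$ and $\bar y$. Define $\Psi_{n,c}(X,Y):=P_{n,a}(x,y)$. Then (ii) follows from~\eqref{e:close}.

In the new variables, \eqref{e:return} reads $\tilde\Phi_n(\bar X,X,Y,c)=0$ and $\bar Y=\tilde h_n(X,Y,c)$, where
\[
\tilde\Phi_n:=\frac{\xi}{\eps_n^2}\,\Phi_n,\qquad\tilde h_n:=\frac{\xi}{\zeta\eps_n}\,(h_n-y_n).
\]
By~\eqref{e:center}, both functions vanish at the origin, and at that point
\begin{gather*}
\partial_{\bar X}\tilde\Phi_n=-1,\qquad\partial_X\tilde\Phi_n=0,\qquad\partial_Y\tilde\Phi_n=\frac{\zeta\,\partial_y\Phi_n}{\eps_n}\to0,\qquad\partial_c\tilde\Phi_n=\frac{\partial_a\Phi_n}{\theta}\to1,\\
\partial_X\tilde h_n=\frac{\partial_xh_n}{\zeta}\to1,\qquad\partial_Y\tilde h_n=\partial_yh_n\to0,\qquad\partial_c\tilde h_n=O(\eps_n).
\end{gather*}
For $\partial_Y\tilde\Phi_n$ we used~\eqref{e:size} and the fact that $\Phi_n$ depends on $y$ only through $B_n$.

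It remains to estimate the second derivatives, uniformly on compact sets. Those of $\tilde h_n$ are $O(\eps_n)$, and so are those of $\tilde\Phi_n$ that involve $c$. The second derivatives of $\tilde\Phi_n$ in $(\bar X,X,Y)$ are fixed multiples of those of $\Phi_n$ in $(\bar x,x,y)$. Now $\Phi_n\to\Phi$ in $C^2$, and $\Phi$ depends on neither $\bar x$ nor $y$. So these derivatives all tend to $0$, except for $\partial_X^2\tilde\Phi_n=\partial_x^2\Phi_n/\xi\to2$. Therefore
\[
\tilde\Phi_n\to X^2+c-\bar X\qquad\text{and}\qquad\tilde h_n\to X
\]
in $C^2$ on compact sets. Solving $\tilde\Phi_n=0$ for $\bar X$ by the implicit function theorem, we find that $(\bar X,\bar Y)$ is defined on any given compact set for large $n$ and converges in $C^2$ to $(X^2+c,X)$. This is (iii).\qed

\end{document}
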